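# The rigid limit in special Kähler geometry for arbitrary degenerations

Claude

*Autonomous unpublished manuscript*

*From Calabi–Yau periods to algebraic Coulomb branches*

**Abstract.** The rigid limit of Calabi–Yau moduli spaces is studied along an arbitrary holomorphic degeneration, with no assumption on fibrations, singularities or weak coupling. We show that the degeneration determines a rational exponent $a\ge0$. The Kähler potential reduces to a rigid one, multiplied by $|\epsilon|^{2a}/|\log\epsilon|^d$ with $0\le d\le3$, whenever this factor tends to zero. For $a>0$ the limit is always of Seiberg–Witten type: the Coulomb branch is algebraic, and its interacting part is described by abelian varieties whose cycles come from light integral charges. As an application we prove a form of the Curvature Criterion and bound the curvature by a charge-to-mass ratio. The bound has one exceptional case, in which we show that it can fail.

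## 1 Introduction

Type IIB strings on a Calabi–Yau (CY) threefold give an $N=2$ supergravity whose vector multiplets obey local special Kähler geometry. Near certain singularities gravity decouples, and a rigid special geometry remains [1]. Billó, Denef, Frè, Pesando, Troost, Van Proeyen and Zanon [2] described this limit while keeping all periods of the compact manifold. They postulated a splitting $v=v_0(\epsilon)+\epsilon^av_1(u)+\dots$ of the period vector which implies

$$\mathcal K=-\log M^2+\frac{|\epsilon|^{2a}}{M^2}K+\dots\tag{1.1}$$

They verified it for two $K3$ fibrations, finding $M^2\sim|\log\epsilon|$ and the Seiberg–Witten potentials $K$ of $SU(2)$ and $SU(3)$.

Matter and first gravitational corrections were added in [3]. The logarithm was explained for $K3$ fibrations in [4], and the limit was studied within supergravity in [5]. Asymptotic Hodge theory gives the growth of $M^2$ at every boundary and constrains the corrections to it [6].

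More recently, Marchesano, Melotti and Paoloni [7] found that curvature divergences at large volume come from rigid sectors. Their Curvature Criterion proposes that this is general. The bound $R\lesssim\gamma^2$ of the scalar curvature by a charge-to-mass ratio was argued in [8] for weakly coupled limits. A framework for limits with a shift symmetry is developed in [9], with large complex structure, conifold and Seiberg–Witten limits as examples.

These works obtain the rigid theory from a known or assumed form of the periods. To our knowledge they leave open whether a general degeneration has a scaling limit. They also leave open whether such a limit carries integral light charges and has an algebraic Coulomb branch. Here we construct the scaling limit for every holomorphic degeneration, strongly coupled ones included, and we establish both properties when $a>0$.

Two arguments carry the proof. The first uses tameness of period maps to show that $a$ is rational. It borrows the shape of a neighbourhood from Kato and Usui [10], and the passage from definable to analytic sets from [11]. The second combines the Ax–Schanuel theorem with the cubic condition of Donagi and Markman [12]. We express that condition through the prolongation of the monodromy Lie algebra, a classical notion used for projective varieties in [13].

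Section 2 collects the ingredients and states the results. Section 3 treats the scaling exponent, and section 4 the monodromies and light charges. In section 5 we take the limit of the Kähler potential and of the curvature, and discuss examples. Section 6 concludes. The appendix states the theorems that we quote.

## 2 Ingredients

### 2.1 Special geometry

Let $\mathcal M$ be a smooth quasi-projective variety of dimension $n$. It carries a polarized integral variation of Hodge structure of weight 3 with Hodge numbers $(1,n,n,1)$. The period vector $v$ spans $F^3$, and we assume that $v$ and its first derivatives span $F^2$. Up to a finite cover, the complex structure moduli space of every CY threefold is of this kind.

Write $H=H_{\mathbb Z}\otimes\mathbb C$ for the space of periods and $\langle\,,\rangle$ for the intersection form. The Hermitian form $(v,w)=-i\langle v,\bar w\rangle$ is positive on $H^{3,0}$ and negative on $H^{2,1}$. The period domain is denoted by $D$. The local and rigid Kähler potentials are

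$$\mathcal K=-\log(v,v),\qquad K=i\langle \hat V,\bar{\hat V}\rangle .\tag{2.1}$$

Here $\hat V$ is a holomorphic symplectic vector with $2r$ components, which depends on $r$ moduli and satisfies $\langle\partial_i\hat V,\partial_j\hat V\rangle=0$. With $R=-g^{i\bar\jmath}\partial_i\partial_{\bar\jmath}\log\det g$, the scalar curvatures are [14]

$$R=-n(n+1)+e^{2\mathcal K}\,|\langle\partial\partial v,\partial v\rangle|^2,\qquad R_{\rm rig}=|\langle\partial\partial\hat V,\partial\hat V\rangle|^2,\tag{2.2}$$

where indices are contracted with the respective metric. A charge $q\in H_{\mathbb Z}$ with Hodge norm $\|q\|$ has charge-to-mass ratio $\gamma_q$ given by

$$\gamma_q^2=\|q\|^2\,(v,v)/|\langle q,v\rangle|^2 .\tag{2.3}$$

### 2.2 Degenerations and monodromy

A *degeneration* is a holomorphic map $z:\Delta^*\to\mathcal M$ of a punctured disc which extends to a smooth projective compactification $\overline{\mathcal M}$. We freely shrink the disc and replace its coordinate $\epsilon$ by a root. The monodromy is then unipotent, and we write it as $e^N$. Put

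$$\tau=\frac{\log\epsilon}{2\pi i}=b+iy,\qquad 0\le b\le1 .$$

The facts in this subsection are standard [15].

**The limit.** The flag $e^{-\tau N}F$ extends holomorphically to $\epsilon=0$. Its value $F_0$ defines a polarized mixed Hodge structure, with Deligne splitting $H=\bigoplus I^{p,q}$. One has $NI^{p,q}\subset I^{p-1,q-1}$, and $I^{p,q}$ pairs only with $I^{3-p,3-q}$.

We call $p+q-3$ the *weight*. Let $W_w$ be the rational subspace of weights $\le w$, and let $\mathrm{Gr}_w=W_w/W_{w-1}$. Then $\ker N\subset W_0$ and $\langle W_0,W_{-1}\rangle=0$.

**A basis.** Let $e_0$ span $F^3_0=I^{3,d}$, which defines $d\in\{0,1,2,3\}$. By the Lefschetz decomposition, $\bigoplus_qI^{2,q}$ has a basis $e_1,\dots,e_n$, of weights $w_i$, consisting of

- a basis $e_1,\dots,e_r$ of $I^{2,1}\cap\ker N$, of weight $0$;
- if $d\ge1$, the vector $e_*=Ne_0$, of weight $d-2$;
- vectors of weight $1$ or $2$.

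Let $e^0,\dots,e^n\in\bigoplus_{p\le1}I^{p,q}$ be the dual vectors, so that $\langle e_I,e^J\rangle=\delta_I^J$. They have the opposite weights, and $Ne^i=0$ for $1\le i\le r$.

**Norms.** Choose a rational $Y\in\mathfrak{sp}(H)$ which grades $W$ and satisfies $[Y,N]=-2N$. For $u\in W_w$ let $\hat u$ be its component with $Y=w$. The real symplectic matrix $\sigma=y^{Y/2}e^{-bN}$ obeys $\sigma e^{\tau N}=e^{iN}y^{Y/2}$, so that

$$\sigma e^{\tau N}\big(u+O(\epsilon)\big)=y^{w/2}\big(e^{iN}\hat u+O(y^{-1/2})\big).\tag{2.4}$$

The flag $y^{Y/2}F_0$ tends to a flag $\hat F$, and $e^{iN}\hat F\in D$. In particular $\|q\|^2\asymp y^w$ for $q\in W_w\setminus W_{w-1}$.

The vectors $\hat e_i,\hat e^i$ with $1\le i\le r$ span a symplectic subspace $H_{\rm rig}$ defined over $\mathbb R$. It is annihilated by $N$ and orthogonal to the other hatted basis vectors.

### 2.3 The rigid limit

A flag near $F_0$ has coordinates $(t^i,p,p_i,p_{ij})$. The line $F^3$ is spanned by $A$, and $F^2$ by $A$ and the $B_i$, where

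$$A=e_0+t^ie_i+p_ie^i+(2p-t^ip_i)e^0,\qquad B_i=e_i+p_{ij}e^j+(p_i-t^jp_{ij})e^0 .\tag{2.5}$$

Fix $\epsilon\ne0$ and apply $e^{-\tau N}$ to the flags at all points near $z(\epsilon)$. The $t^i$ are then local coordinates on $\mathcal M$. Griffiths transversality says that $(p,p_i,p_{ij})$ is the 2-jet of a prepotential $f(\epsilon,t)$. At $z(\epsilon)$ itself all the coordinates are holomorphic in $\epsilon$ and vanish at $\epsilon=0$.

Let $f_k$ be the term of degree $k\ge3$ in the Taylor series of $f$ at $t(\epsilon)$. It is single valued on $\Delta^*$. Let $b_k\ge0$ be the order of its pole at $\epsilon=0$, a priori possibly infinite. We define

$$a=\sup_{k\ge3}\frac{b_k}{k-2},\qquad t=t(\epsilon)+\epsilon^as,\qquad \mathcal F(\epsilon,s)=\sum_{k\ge3}\epsilon^{(k-2)a}f_k(\epsilon;s),\tag{2.6}$$

and $\mathcal F_0(s)=\mathcal F(0,s)$. Substitution in (2.5) gives the period vector exactly:

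$$v=e^{\tau N}A(\epsilon,s),\qquad A(\epsilon,s)=A(\epsilon,0)+\epsilon^aV(\epsilon,s),\tag{2.7}$$

$$V=s^iB_i(\epsilon,0)+\partial_i\mathcal F\,\big(e^i-t^i(\epsilon)e^0\big)+\epsilon^a(2\mathcal F-s^i\partial_i\mathcal F)\,e^0 .\tag{2.8}$$

We write $F(\epsilon,s)$ for the corresponding flag, without the factor $e^{\tau N}$. Finally put

$$v_0=v(\epsilon,0),\qquad M^2=(v_0,v_0)\asymp y^d,\qquad \hat V=\sum_{i=1}^r\big(s^i\hat e_i+\partial_i\mathcal F_0\,\hat e^i\big).\tag{2.9}$$

Our results are the following.

**Theorem 1.** *The exponent $a$ is finite and rational. After a root of $\epsilon$, the series $\mathcal F$ converges on $\Delta\times U$, where $U$ is a polydisc around $s=0$. On some polydisc $U_1\subset U$, the vector (2.7) is the period vector of a holomorphic map $\Delta^*\times U_1\to\mathcal M$ which extends to $\Delta\times U_1\to\overline{\mathcal M}$.*

**Theorem 2.** *Let $a>0$. After shrinking, $U_1$ is an open subset of a smooth $n$-dimensional algebraic variety $E$, over which $F(0,s)$ continues as an admissible variation of mixed Hodge structure. There is an $N$-stable rational subspace $L\subset H$ with the following properties.*

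1. *The monodromy of $E$ is trivial on $L^\perp$. For $q\in L$ one has $\langle q,A(\epsilon,s)\rangle=O(\epsilon^a)$. If $\mathcal F_0\ne0$, then $L\neq0$.*
2. *The coordinates $s^{r+1},\dots,s^n$ are regular functions on $E$. Their level sets, the Coulomb branches, are therefore algebraic.*
3. *The space $H_{\rm rig}$ is the orthogonal sum of a constant Hodge structure and $\mathrm{Gr}_0L$. The latter defines a family of polarized abelian varieties over $E$. Along a Coulomb branch, the components of $d\hat V$ in $\mathrm{Gr}_0L$ are periods of holomorphic one-forms which depend algebraically on the moduli.*

**Theorem 3.** *Let $(a,d)\ne(0,0)$. On $s^{r+1}=\dots=s^n=0$, near $s=0$, the vector $\hat V$ defines a rigid special geometry with potential $K$. Up to a Kähler transformation in $s$,*

$$\mathcal K=-\log M^2+\frac{|\epsilon|^{2a}}{M^2}\Big(K+O(1/y)\Big).\tag{2.10}$$

*The estimate holds with all derivatives in $s$.*

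**Theorem 4.** *If $a=d=0$, the curvature at $z(\epsilon)$ is bounded. Otherwise*

$$R=-n(n+1)+\frac{M^2}{|\epsilon|^{2a}}\big(R_{\rm rig}(0)+o(1)\big).\tag{2.11}$$

*If $R\to\infty$, one of the following holds.*

- *(A) $a>0$ and $\mathcal F_0\ne0$.*
- *(B) $a=0$, $d\ge1$, $r\ge1$, and $R\asymp y^m$ for an integer $1\le m\le d$.*
- *(C) $a>0$ and $\mathcal F_0=0$. The limit is locally flat, but $\mathcal F$ does not extend holomorphically to a neighbourhood of $\{0\}\times\mathbb C^n$.*

*In cases (A) and (B) there is a fixed non-zero integral charge $q$ with $R\le\mathrm{const}\cdot\gamma_q^2$.*

## 3 The scaling exponent

We pass to a finite cover of $\mathcal M$ whose monodromy lies in a neat arithmetic group $\Gamma$. Let $\Phi:\mathcal M\to\Gamma\backslash D$ be the period map.

### 3.1 A neighbourhood of the degeneration

The functions $\mu=\big(\langle NA,A\rangle,\langle NA,B_i\rangle\big)$ vanish exactly on the flags with $NF^p\subset F^{p-1}$. The kernel of $d\mu$ at $F_0$ consists of those $\xi\in\mathfrak{sp}/F^0\mathfrak{sp}$ for which $[N,\xi]\in F^{-1}\mathfrak{sp}$.

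Since $\mathrm{ad}\,N$ is a morphism of mixed Hodge structures, it is strict. Such a $\xi$ can therefore be taken in the centralizer $\mathfrak z$ of $N$. Conversely, $\mu$ vanishes on $e^{\mathfrak z}F_0$. Using coordinates along and transverse to this orbit, we can write every nearby flag as

$$F=e^\xi e^\eta F_0,\qquad \xi\in\mathfrak z\ \text{small},\qquad|\eta|\le\mathrm{const}\cdot|\mu(F)|.$$

Fix a rational $\delta\in(0,1)$, with $\delta<a$ if $a>0$. With $|F|$ the largest of the coordinates in (2.5), define

$$\Omega_c=\{(\epsilon,F):\ 0<|\epsilon|<c,\ \ |F|<c,\ \ |\mu(F)|<c|\epsilon|^\delta\}.$$

On $\Omega_{2c}$ we have

$$\sigma e^{\tau N}F=e^{iN}e^{\xi_y}e^{\eta_y}\,y^{Y/2}F_0,$$

where the subscript denotes conjugation by $y^{Y/2}$. The eigenvalues of $\mathrm{ad}\,Y$ on $\mathfrak z$ are non-positive, so $\xi_y$ stays small. Also $\eta_y=O(y^3|\epsilon|^\delta)$.

For small $c$ the right-hand side thus stays in a compact subset of $D$. Hence $e^{\tau N}F$ lies in the translates of that subset by $e^{bN}y^{-Y/2}$. These translates are contained in a Siegel set.

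By (A1) of the appendix, the set

$$\mathcal Y=\{(\epsilon,F,z)\in\Omega_{2c}\times\mathcal M:\ \Phi(z)=[e^{\tau N}F]\}$$

is definable in $\mathbb R_{\rm an,exp}$. It is a complex manifold, locally isomorphic to $\Delta^*\times\mathcal M$.

Adjoin $\epsilon^{-\delta}\mu$ as further coordinates, on a finite cover of the disc. Then $\mathcal Y$ is closed in $\Delta^*\times\mathcal P\times\mathcal M$ for a polydisc $\mathcal P$. By (A2), its closure $\overline{\mathcal Y}$ in $\Delta\times\mathcal P\times\overline{\mathcal M}$ is analytic. The part of $\mathcal Y$ over $\Omega_c$ is therefore definable in the smaller structure $\mathbb R_{\rm an}$.

### 3.2 The radius of convergence

Let $\rho(\epsilon)$ be the supremum of the radii $\rho$ such that $f(\epsilon,\cdot)$ is holomorphic on $|t-t(\epsilon)|<\rho$ and has its 2-jet in $\Omega_c$.

**Definability.** Fix $\epsilon$ and $\rho$. Restrict $\mathcal Y$ to the open set of flags given by $(\epsilon,F)\in\Omega_c$ and $|t-t(\epsilon)|<\rho$. Take the connected component of the point given by the degeneration. Project it to the open set of flags and take the closure there.

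By Remmert's theorem the result is an irreducible analytic set of dimension $n$. It contains the germ of the graph of the 2-jet of $f$. So $f$ extends as required exactly when this set is the graph of a continuous map on $|t-t(\epsilon)|<\rho$. That condition is definable in $\mathbb R_{\rm an}$.

The function $\rho$ is locally bounded away from zero, so (A2) gives

$$\inf_{|\epsilon|=\lambda}\rho(\epsilon)\sim c_1\lambda^\alpha,\qquad c_1>0,\quad\alpha\in\mathbb Q_{\ge0}.\tag{3.1}$$

**The inequality $a\le\alpha$.** The second derivatives of $f$ are bounded on the polydisc of radius $\rho(\epsilon)$. Cauchy's estimate gives $b_k\le(k-2)\alpha$.

**The inequality $\alpha\le a$.** On a fixed circle in $\Delta^*$ we have $|f_k|\le C^k$, by compactness. The maximum principle for $\epsilon^{b_k}f_k$ then gives $|f_k|\le C^k|\epsilon|^{-(k-2)a}$ inside the circle. Hence the series in (2.6) converges near $(0,0)$ when $a$ is replaced by any rational $a'\ge a$. If $a=0$ we take $a'=0$.

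Transversality in the direction of $\epsilon$, at fixed $s$, reads

$$NA+2\pi i\,\epsilon\,\partial_\epsilon A\in F^2 .\tag{3.2}$$

It holds near $s=0$, and hence wherever the series converges. By (2.7) it gives $\mu=O(|\epsilon|^{\min(1,a')})$ for $a'>0$, and $\mu=O(|\epsilon|)$ for $a'=0$.

By the choice of $\delta$, the 2-jet lies in $\Omega_c$ for small $\epsilon$ and $s$. Thus $\alpha\le a'$. It follows that $a=\alpha$ is rational and that $\mathcal F$ converges.

Suppose that $a>0$, $\mathcal F_0=0$, and $\mathcal F$ extends to a neighbourhood of $\{0\}\times\mathbb C^n$. The same argument then applies on an arbitrarily large polydisc in $s$, which contradicts (3.1). This proves the assertion in case (C) of Theorem 4.

**Lifting to $\mathcal M$.** Pull $\overline{\mathcal Y}$ back by $(\epsilon,s)\mapsto(\epsilon,F(\epsilon,s),\epsilon^{-\delta}\mu)$. In $\Delta\times U\times\overline{\mathcal M}$, take the irreducible component which contains the graph of the local inverse of the coordinates $s$.

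This component has dimension $n+1$, because $\Phi$ is an immersion. It is proper and generically finite over $\Delta\times U$. Near a generic point of $\{0\}\times U$ it is finite, and over $\epsilon\neq0$ it is unramified with values in $\mathcal M$. After a further root of $\epsilon$ it has a holomorphic section there. This completes the proof of Theorem 1.

### 3.3 The limiting periods

At $\epsilon=0$, equation (3.2) becomes

$$\langle NA,A\rangle=0,\qquad\langle NA,\partial_jV\rangle=0 .\tag{3.3}$$

Let $(a,d)\ne(0,0)$. We claim that on $s^{r+1}=\dots=s^n=0$,

$$V(0,s)\equiv\hat V(s)\pmod{W_{-1}} .\tag{3.4}$$

In (2.8), the term with $e^0$ is absent if $a>0$ and lies in $W_{-1}$ if $d\ge1$. For $j>r$ the vector $e^j$ lies in $W_{-1}$, except possibly for $e^*$. It remains to show that the coefficient $\langle Ne_0,V\rangle$ of $e^*$ vanishes.

For $a>0$ we have $A(0,s)=e_0$, and this follows from the second equation of (3.3). For $a=0$ we have $A=e_0+V$, and the first equation reads $2\langle Ne_0,V\rangle+\langle NV,V\rangle=0$. On our subspace $NV$ is a multiple of $e^0$, while $V$ has no $e_0$ component. So the last term vanishes, and (3.4) follows.

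For $a>0$ the same argument gives $dV\equiv d\hat V$ modulo $W_{-1}$ along every level set of $s^{r+1},\dots,s^n$.

## 4 Periods, monodromies and the light charges

In this section $a$ is a positive integer. We shrink $U_1$ whenever convenient.

### 4.1 An algebraic model

Start from the map $\Delta\times U_1\to\mathbb A^1\times\overline{\mathcal M}$ of Theorem 1. Suppose the image of $\{0\}\times U_1$ is not Zariski dense in the fibre $\epsilon=0$. At a smooth point of its Zariski closure, choose étale coordinates in which that closure is $\epsilon=x^1=\dots=x^m=0$. Replace these $x^i$ by $x^i/\epsilon$.

The map lifts to the new chart, and the order of vanishing of $\det(\partial x/\partial s)$ along $\epsilon=0$ drops by $m$. The process therefore stops.

We obtain a smooth variety $\mathcal X$ with étale coordinates $(\epsilon,x)$. The image of $U_1$ is Zariski dense in the irreducible divisor $E=\{\epsilon=0\}$. After shrinking $\mathcal X$, the complement of $E$ maps to $\mathcal M$. At this stage $U_1$ might still map into a transcendental submanifold of $E$ of lower dimension. The main task is to exclude this.

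The limit mixed Hodge structures form an admissible variation on $E$, see (A3). After a finite cover of $E$, the Zariski closure $G$ of its monodromy group is connected. Its Lie algebra $\mathfrak g$ is rational and commutes with $N$.

On $\mathcal X$ we expand

$$e^{-\tau N}v=\sum_j\epsilon^jA_j(x).\tag{4.1}$$

If $v$ is normalized algebraically, the $A_j$ are algebraic sections of the flat bundle on $E$, written in a flat frame. Indeed, in an algebraic frame of Deligne's extension the connection is $\epsilon\partial_\epsilon+\beta(\epsilon,x)$, with $\beta(0,x)$ nilpotent. The gauge transformation $1+O(\epsilon)$ which replaces $\beta$ by $\beta(0,x)$ is found order by order, by inverting $j+\mathrm{ad}\,\beta(0,x)$. Its coefficients are therefore algebraic.

### 4.2 Monodromy and cubic forms

For a symmetric trilinear form $C$ on $H$, define $C_u\in\mathfrak{sp}(H)$ by $\langle C_uu',u''\rangle=C(u,u',u'')$. Thus $C_uu'=C_{u'}u$. The *prolongation* $\mathfrak g^{(1)}$ is the space of those $C$ for which $C_u\in\mathfrak g$ for all $u$. Let $\mathfrak g'$ be the span of all these $C_u$. It is a rational ideal of $\mathfrak g$.

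**Lemma 1.** $\mathfrak g'=\mathfrak g$.

*Proof.* By (A3), $G$ has unipotent radical. The ideal $\mathfrak g'$ is then the Lie algebra of an algebraic subgroup with the same property. Neither group has characters, so by Chevalley's theorem each is determined by its invariant tensors.

For each tensor space $T$ built from $H$, the invariants $T^G$ form a constant mixed Hodge substructure. By analytic continuation in $s$ this remains true at $s=0$. It follows that $\mathfrak g$, and with it $\mathfrak g'$, is a mixed Hodge substructure of $\mathfrak{sp}(H)$.

Let $s\in U_1$ or $s=0$, and use the Deligne splitting at $s$. The derivative $\partial_iF(0,s)$ is represented by a unique $\theta_i\in\mathfrak{sp}(H)$ which lowers $p$ by one. It annihilates every constant substructure $T^G$. Hence

$$\theta_i\in\mathfrak g .\tag{4.2}$$

Since $F^3=\mathbb Ce_0$ is constant, $\theta_i$ vanishes on the part with $p=3$. By duality it vanishes on the part with $p=1$. It is thus given by a bilinear form on $F^2/F^3$, namely

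$$\langle\theta_i\,\partial_jV,\partial_kV\rangle=-\partial_i\partial_j\partial_k\mathcal F_0 .$$

This expression is totally symmetric. Extended by zero on the parts with $p\ne2$, it defines an element of $\mathfrak g^{(1)}$. Therefore $\theta_i\in\mathfrak g'$.

The subvariation $T'=T^{\mathfrak g'}$ is consequently constant along $U_1$. Fix a point $x_0$ in the image of $U_1$. The identity is then a Hodge class of $\mathrm{Hom}(T'_{x_0},T')$ along a connected, Zariski dense subset of $E$. By (A4) it is a Hodge class everywhere and has a finite monodromy orbit. So $G$ acts trivially on every $T'$, and $\mathfrak g=\mathfrak g'$. ∎

The next lemma is where positivity of the metric enters.

**Lemma 2.** *Let $F\in D$ and $u\in H$ satisfy $\mathfrak gu\subset F^2$. Assume either that $u$ spans $F^3$ or that $\mathfrak gF^3=0$. Then $\mathfrak gu=0$.*

*Proof.* Take $C\in\mathfrak g^{(1)}$, and let $J$ be the image of $\xi=C_u$. Since $\xi u'=C_{u'}u$, we have $J\subset\mathfrak gu\subset F^2$.

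The conjugate $\bar\xi$ lies in $\mathfrak g$ and has image in $\bar F^2$. Hence $\bar\xi u\in F^2\cap\bar F^2=0$. For $\eta\in\mathfrak g$ we likewise find

$$\bar\xi\eta u=[\bar\xi,\eta]u\in F^2\cap\bar F^2=0 .$$

So $\bar\xi$ annihilates $J$. Under either assumption it also annihilates $F^3$.

The kernel of $\bar\xi$ is $\bar J^\perp$, so $(F^3,J)=(J,J)=0$. The first equation puts $J$ in $H^{2,1}$, where the Hermitian form is definite. The second then gives $J=0$. Thus $C_{u'}u=0$ for all $C$ and $u'$, and Lemma 1 gives $\mathfrak gu=0$. ∎

### 4.3 Invariance of the heavy periods

Normalize (4.1) so that its $e_0$ component is 1. Let $k$ be the first index for which $A_k(x)$ is not constant, and put $l=\min(k,a-1)$. Let $\phi(x)$ be the class of (4.1) modulo $\epsilon^{l+1}$ and modulo multiplication by invertible series in $\epsilon$. By (2.7), $\phi$ takes a constant value $\phi_0$ on the image of $U_1$.

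Let $P\to E$ be the principal $G$-bundle obtained as the Zariski closure of a flat frame. By section 4.1, $\phi$ is the restriction to a horizontal leaf of an algebraic $G$-equivariant map on $P$. Let $Z\subset P$ be the fibre of this map over $\phi_0$.

The projection of $Z$ is Zariski dense in $E$. It therefore contains a Zariski open set, to which we restrict. Then $\phi$ takes values in the orbit $O=G\phi_0$, and $Z$ has pure dimension $n+\dim G-\dim O$.

Intersect $Z$ with the horizontal leaf, and take the component which contains the lift of $U_1$. Its projection is Zariski dense. By the Ax–Schanuel theorem (A5), its dimension is at most $n-\dim O$. So $\phi$ has a fibre of that dimension at some point, and its generic rank is $\dim O$.

At a generic $x$, every $\xi\in\mathfrak g$ therefore satisfies

$$\xi A\equiv\lambda(\epsilon)A+X^i\,\partial A/\partial x^i\pmod{\epsilon^{l+1}}\tag{4.3}$$

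for suitable $\lambda$ and $X^i$. The right-hand side lies in $F^2(\epsilon,x)$.

We now show by induction that $\mathfrak gA_j=0$ for $j\le l$. If this holds below $j$, then (4.3) gives $\mathfrak gA_j\subset F^2(0,x)$. For large $y$ the flag $e^{\tau N}F(0,x)$ lies in $D$, and $N$ commutes with $\mathfrak g$. Lemma 2 applies to $u=e^{\tau N}A_j$. Its first assumption holds for $j=0$, and its second for $j>0$. This completes the induction.

The orbit $O$ is thus a point, and $\phi$ is constant. Hence $k>l$, which means $k\ge a$. We have shown that

$$A_0,\dots,A_{a-1}\ \text{are constant and lie in } H^G .\tag{4.4}$$

Comparison with (2.7) gives $A_a(x(0,s))=\text{const}+V(0,s)$. The right-hand side is an immersion. So $U_1\to E$ is locally biholomorphic.

### 4.4 Charges and the Coulomb branch

Put $L=\mathfrak gH=(H^G)^\perp$. Part 1 of Theorem 2 follows from (4.4) and (4.2).

**Hodge types.** The substructure $H^G$ is $N$-stable and contains $I^{3,d}$. It therefore contains $I^{d,3}$, and also $N^dI^{d,3}=\mathbb Ce^0$. Its orthogonal space $L$ has only types $(p,q)$ with $p,q\in\{1,2\}$. In particular

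$$L\cap W_{-2}=0.\tag{4.5}$$

**Frozen coordinates.** The Hodge structure on $\mathrm{Gr}_{-1}$ is constant, since its $(2,0)$ part is either zero or spanned by $Ne_0$. The monodromy preserves a lattice and a positive form there, so $G$ acts trivially. By (4.5), $\mathfrak gW_{-1}=0$.

For $d=1,2$ we also have $e^*\in N^{d-1}I^{d,3}\subset H^G$. So $e^0$ and all $e^j$ with $j>r$ are invariant, and hence are algebraic flat sections. The normalization of section 4.3 is therefore algebraic, and so are the functions $s^j=\langle A_a,e^j\rangle+\text{const}$ for $j>r$. This is part 2.

**Abelian varieties.** The complement of $H_{\rm rig}$ in $\mathrm{Gr}_0$ is spanned by $\hat e_0,\hat e^0$ if $d=0$, and by $\hat e_*,\hat e^*$ if $d=2$. Otherwise it is zero. These vectors come from $H^G$, so $\mathrm{Gr}_0L\subset H_{\rm rig}$.

Thus $\mathrm{Gr}_0L$ is a polarized integral variation of types $(2,1)$ and $(1,2)$. Such a variation is a family of polarized abelian varieties. Its orthogonal complement $\mathrm{Gr}_0H^G$ is constant.

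Finally, let $X$ be an algebraic vector field along a Coulomb branch. Then $XA_a$ is an algebraic section of $F^2\cap W_0$. By section 3.3 its class in $\mathrm{Gr}_0$ is $X\hat V$. This proves part 3.

## 5 The rigid limit

### 5.1 The Kähler potential

By (2.9), $\langle\partial_i\hat V,\partial_j\hat V\rangle=0$ for $i,j\le r$. The metric at $s=0$ is $-(\hat e_i,\hat e_j)$, which is positive by the polarization. So $\hat V$ defines a rigid special geometry near $s=0$.

Decompose $e^{\tau N}V=\kappa v_0+V^\perp$ with $(V^\perp,v_0)=0$. The coefficient $\kappa$ is holomorphic in $s$, and we have exactly

$$\mathcal K=-\log M^2-\log|1+\epsilon^a\kappa|^2-\log\Big(1+\frac{|\epsilon|^{2a}\,(V^\perp,V^\perp)}{M^2\,|1+\epsilon^a\kappa|^2}\Big).\tag{5.1}$$

The second term is a Kähler transformation.

Now restrict to $s^{r+1}=\dots=s^n=0$. By (2.4) and (3.4),

$$\sigma e^{\tau N}V=\hat V+O(y^{-1/2}),\qquad\sigma v_0=y^{d/2}\big(e^{iN}\hat e_0+O(y^{-1/2})\big).$$

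The leading terms are orthogonal, so $\kappa=O(y^{-(d+1)/2})$. Since $\langle W_0,W_{-1}\rangle=0$, equation (3.4) also gives

$$(e^{\tau N}V,e^{\tau N}V)=-K+O(|\epsilon|y^3).$$

Subtracting $|\kappa|^2M^2$, we find $(V^\perp,V^\perp)=-K+O(1/y)$.

For $(a,d)\neq(0,0)$, both $\epsilon^a\kappa$ and $|\epsilon|^{2a}/M^2$ are $O(1/y)$. Expanding the last logarithm in (5.1) gives (2.10). All estimates remain valid with $s$ and $\bar s$ treated as independent variables, so they can be differentiated. This proves Theorem 3.

For $a>0$ the same proof applies on the other level sets of $s^{r+1},\dots,s^n$, with $v_0$ and $V$ referred to a base point on the level set.

### 5.2 The curvature

At $s=0$, equation (5.1) gives the metric in all $n$ directions:

$$g_{i\bar\jmath}=\frac{|\epsilon|^{2a}}{M^2}\,h_{i\bar\jmath},\qquad h_{i\bar\jmath}=-(\partial_iV^\perp,\partial_jV^\perp).$$

By (2.4), the matrix $y^{-(w_i+w_j)/2}h_{i\bar\jmath}$ tends to the Hodge metric of $e^{iN}\hat F$ on $F^2/F^3$. This limit is positive definite and block diagonal, and its block with $i,j\le r$ is the rigid metric. Writing $\mathcal F_{ijk}$ for third derivatives in $s$, we obtain from (2.2)

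$$R+n(n+1)=\frac{M^2}{|\epsilon|^{2a}}\,|\mathcal F'''|_h^2,\qquad |\mathcal F'''|^2_h\asymp\sum_{i,j,k}y^{-w_i-w_j-w_k}\,|\mathcal F_{ijk}(\epsilon,0)|^2 .\tag{5.2}$$

Terms with $\mathcal F_{ijk}(0,0)=0$ are exponentially small in $y$.

The index $*$ is the only one which can have negative weight. Differentiating (3.3) gives

$$\mathcal F_{*jk}(0,0)=-\delta_{a,0}\,\langle Ne_k,e_j\rangle .$$

This vanishes for $a>0$. For $a=0$ it vanishes unless $w_j+w_k=2$, and then the total weight is $d$. Such terms give a bounded contribution to $R$.

Among the remaining terms, those with $i,j,k\le r$ have weight 0, and all others have positive weight. This proves (2.11), and boundedness for $a=d=0$. It also shows that

$$R_{\rm rig}(0)=0\quad\Longrightarrow\quad|\mathcal F'''|_h^2=O(1/y).\tag{5.3}$$

**The case $a=0$.** If $R\to\infty$, some non-zero $\mathcal F_{ijk}(0,0)$ without the index $*$ has total weight less than $d$. Hence $d\ge1$ and $R\asymp y^m$ with $1\le m\le d$. The total weight is at most 2, so one of the three indices has weight 0. Thus $r\ge1$, and we are in case (B).

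Since $\ker N$ and $W_{-1}$ are rational, there is an integral $q\in\ker N\setminus W_{-1}$. It has $\|q\|\asymp1$ and $\langle q,v_0\rangle=O(1)$. Therefore $\gamma_q^2\gtrsim M^2\gtrsim R$.

**Case (A).** The space $L$ is non-zero and $N$-stable. It therefore contains a non-zero integral $q$ with $Nq=0$. For every such charge,

$$\langle q,v_0\rangle=\langle q,A(\epsilon,0)\rangle=O(\epsilon^a),\qquad\text{so}\qquad\gamma_q^2\gtrsim\|q\|^2\frac{M^2}{|\epsilon|^{2a}} .$$

By (4.5), $\|q\|^2\gtrsim1/y$. If $R_{\rm rig}(0)=0$, the bound follows from (5.3).

If $R_{\rm rig}(0)\ne0$, some $\mathcal F_{ijk}(0,0)$ with $i,j,k\le r$ is non-zero. By (4.2), the vector $\theta_ie_j=\mathcal F_{ijl}\,e^l$ lies in $L\cap\ker N$, and it does not lie in $W_{-1}$. By rationality we can then choose $q\notin W_{-1}$. Now $\|q\|\asymp1$, and the bound follows from (2.11). This completes the proof of Theorem 4.

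### 5.3 Examples

**The two $K3$ fibrations of [2].** There the periods first depend on the $n-1$ rigid moduli at order $\tilde\epsilon^{\,a'}$, with $a'=1/2$ for $SU(2)$ and $a'=1/3$ for $SU(3)$. The variation $\tilde\epsilon\to\tilde\epsilon(1+\tilde\epsilon^{\,a'}u^*)$ supplies the direction $e_*$ at the same order.

On the resulting $n$-parameter family, the second derivatives of $f$ are holomorphic at $\tilde\epsilon^{\,a'}=0$ and have a non-constant limit. So $a=a'$ in (2.6). Both examples belong to case (A), with $d=1$ and $r=n-1$.

**The exception (C) is necessary.** Consider the hypergeometric operator

$$\vartheta^4-z\prod_{j\in\{1,5,7,11\}}\Big(\vartheta+\frac j{12}\Big),\qquad\vartheta=z\frac{d}{dz}.$$

Its solutions are the periods of an integral variation as in section 2.1, with $n=1$ [16]. Put $z=\epsilon^{-12}$. Then $N=0$, and

$$v\propto u_1+\epsilon^4u_5+\epsilon^6u_7+\epsilon^{10}u_{11}+O(\epsilon^{12}),$$

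where the $u_j$ form an eigenbasis for the monodromy around $z=\infty$. Thus $t\sim\epsilon^4$ and $f\sim t^{5/2}$. This gives

$$b_k=4k-10,\qquad a=4,\qquad\mathcal F_0=0,\qquad R\asymp|\epsilon|^{-4}.$$

The characteristic polynomial of this monodromy is the twelfth cyclotomic polynomial, which is irreducible over $\mathbb Q$. The rational vectors orthogonal to $u_1$ form a proper invariant subspace, which must therefore be zero. Hence $\gamma_q$ stays bounded for every fixed non-zero integral charge, although $R$ diverges.

This point lies at finite distance, and the realization in [16] is by singular threefolds. The example shows that $R\lesssim\gamma_q^2$ does not follow from special geometry and charge quantization alone.

### 5.4 Physical interpretation of the rigid limit

Comparing the Einstein term with the scalar kinetic terms in (2.10) fixes the scale $\Lambda$ of the rigid theory:

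$$\frac{\Lambda^2}{M_{\rm P}^2}\asymp\frac{|\epsilon|^{2a}}{|\log\epsilon|^d},\qquad a\in\mathbb Q_{\ge0},\quad d\in\{0,1,2,3\}.\tag{5.4}$$

The relation found in [2] is the case $d=1$.

The coordinates $s^1,\dots,s^r$ are the dynamical fields. Directions of positive weight have kinetic terms larger by a power of $y$, and they appear as parameters. The direction $e_*$ moves along the degeneration itself.

Theorem 4 says that $R\lesssim M_{\rm P}^2/\Lambda^2$. The curvature can therefore diverge only if the rigid scale separates from the Planck scale. This is the form in which we obtain the Curvature Criterion. For large volume limits, (2.11) reproduces the relation of [7].

## 6 Conclusions

The reduction (1.1) needs neither a $K3$ fibration nor explicit periods. Every holomorphic degeneration has a rational scaling exponent and a convergent expansion around its scaling limit. When the exponent is positive, the limit has the structure of a Seiberg–Witten solution, with an algebraic Coulomb branch and a family of abelian varieties. If its prepotential is not quadratic, it also has a non-zero lattice of light integral charges.

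Several questions are not settled here. We treat holomorphic degenerations, whereas the Curvature Criterion is formulated for all geodesics of infinite distance. When there are several field theory scales, (2.6) selects the lowest one. Algebraicity of the Coulomb branch is proved only for $a>0$, and for generic values of the frozen parameters. We do not show that the light charges are carried by stable BPS states. Finally, we do not know whether $R\lesssim\gamma_q^2$ can fail in case (C) for a family of smooth CY threefolds.

## Appendix A. Quoted results

**(A1) Tameness of period maps [17].** The manifold $\Gamma\backslash D$ has a definable structure for which the projection from $D$ is definable on each semi-algebraic Siegel set. Siegel sets are taken with respect to a fixed maximal compact subgroup. The period map of a polarized integral variation on a smooth quasi-projective variety is definable in the o-minimal structure $\mathbb R_{\rm an,exp}$.

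**(A2) Definable sets [11, 18].** Let an analytic set of pure dimension be given in the complement of an analytic subset. If its volume is locally finite near that subset, its closure is analytic (Bishop's theorem). Bounded definable sets have finite volume. Relatively compact semi-analytic sets are definable in $\mathbb R_{\rm an}$. Connected components and closures in a definable family are uniformly definable. A positive function of one variable which is definable in $\mathbb R_{\rm an}$ behaves at $0^+$ as $c\lambda^\alpha$, with $c>0$ and $\alpha\in\mathbb Q$.

**(A3) Limit variations [19].** Let a polarized integral variation have unipotent monodromy around a smooth algebraic divisor $\{\epsilon=0\}$. Its limit mixed Hodge structures form an admissible, graded-polarizable variation on the divisor, with regular singular connection. For any such variation, the monodromy invariants form a constant mixed Hodge substructure. The connected algebraic monodromy group has unipotent radical.

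**(A4) Hodge loci [20].** For an admissible variation on a quasi-projective variety, each connected component of the locus of integral Hodge classes is algebraic and finite over the base.

**(A5) Ax–Schanuel [21, Theorem A].** Let $P\to E$ be an algebraic principal $G$-bundle with a flat connection whose Galois group is $G$. Assume that $G$ is sparse, meaning that no proper connected complex Lie subgroup is Zariski dense. Let $Z\subset P$ be irreducible and algebraic, and let $\mathcal Z$ be an irreducible analytic subset of its intersection with a horizontal leaf. If $\dim Z<\dim\mathcal Z+\dim G$, then $\mathcal Z$ projects into a proper algebraic subvariety of $E$.

In section 4.3 the Galois group is $G$ because the connection is regular singular. The group $G$ is sparse because a Zariski dense Lie subalgebra contains $[\mathfrak g,\mathfrak g]$, and $G/[G,G]$ is a vector group.
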